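\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\allowdisplaybreaks[1]

\begin{document}

\title{Linear Regression by Quantum Amplitude Estimation with Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum algorithms can output the $d$ coefficients of a least squares fit as classical data, using a number of queries that does not grow with the number $N$ of data points.
However, the best possible dependence on $d$, the condition number $\kappa$ and the tolerance $\epsilon$ has been unknown.
For bounded data, the method of Kaneko et al.\ makes $\Ot(d^{7/2}\kappa^4/\epsilon)$ queries, and matrix inversion followed by modern tomography makes $\Ot(\kappa^2/\epsilon)$.
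In this paper, we show that the query complexity for large $N$ is
$\frac{\kappa}{\epsilon}\bigl(\min\{d,\kappa,\frac{\kappa^2}{d\epsilon}\}+\frac{\kappa}{\sqrt d}\bigr)$
up to logarithmic factors.
For $\kappa\ge d$, we attain this with a new method, which combines coherent importance sampling of data points with preconditioned amplitude estimation and saves a factor of up to $\sqrt d$ over inversion and tomography.
We then prove lower bounds that match in all three parameters simultaneously.
For $\kappa\le d^{3/2}$, they also settle the dependence on $N$.
\end{abstract}

\maketitle

\section{Introduction}

Data analysis is one of the most studied prospective applications of quantum computers, and least squares regression is its standard test case.
The first quantum algorithm for it~\cite{Wiebe} prepares a state whose amplitudes are proportional to the regression coefficients.
Many applications need the coefficients themselves.
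In least squares Monte Carlo~\cite{Longstaff}, for example, the fitted function is used to make exercise decisions, and each data value comes from a simulation.
It is then natural to ask how many accesses to the data are needed to obtain every coefficient within an additive error $\epsilon$.

Let $N$ be the number of data points, $d$ the number of explanatory variables and $\kappa$ the condition number of the design matrix.
Wang~\cite{Wang} gave an algorithm of complexity $\Ot(d^{5/2}\kappa^3/\epsilon^2)$ and showed that some polynomial dependence on $d$ and $\kappa$ is unavoidable.
Kaneko, Miyamoto, Takeda and Yoshino~\cite{Kaneko} estimated each entry of the normal equations by quantum amplitude estimation (QAE)~\cite{Brassard}.
For data in $[0,1]$ and $\epsilon\le1$, their method makes
\begin{equation}
O\!\left(d^{7/2}\kappa^4\epsilon^{-1}\log d\right) \label{eq:Kaneko}
\end{equation}
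queries.
A better bound follows by combining block-encoded matrix inversion~\cite{Chakraborty,GSLW} with the tomography of Ref.~\cite{Tomography}.
As we recall in Sec.~\ref{sec:details}, this gives
\begin{equation}
\Ot\!\left(\min\left\{\frac{\kappa^2}{\epsilon},\frac{\kappa^3}{d\epsilon^2}\right\}\right) \label{eq:known}
\end{equation}
in the same setting.
To our knowledge, (\ref{eq:known}) is the best $N$-independent bound that follows directly from the literature.

However, these results do not say where the improvements must stop.
In this paper, we answer this question under the assumptions of Ref.~\cite{Kaneko}.
We show that, for large $N$ and up to logarithmic factors, the query complexity is
\begin{equation}
\Phi:=\underbrace{\frac{\kappa}{\epsilon}\min\left\{d,\kappa,\frac{\kappa^2}{d\epsilon}\right\}}_{\Phi_1}+\underbrace{\frac{\kappa^2}{\sqrt d\,\epsilon}}_{\Phi_2}. \label{eq:Phi}
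\end{equation}
It has four regimes:
\begin{equation}
\Phi=\begin{cases}
\Theta(\kappa^3/(d\epsilon^2)) & ;\ \kappa\le d\epsilon,\\
\Theta(\kappa^2/\epsilon) & ;\ d\epsilon\le\kappa\le d,\\
\Theta(d\kappa/\epsilon) & ;\ d\le\kappa\le d^{3/2},\\
\Theta(\kappa^2/(\sqrt d\,\epsilon)) & ;\ d^{3/2}\le\kappa.
\end{cases}
\end{equation}

In the last two regimes, we need a new algorithm, which improves on (\ref{eq:known}) by the factor $\min\{\kappa/d,\sqrt d\}$.
It separates the cost of {\it finding} an influential data point from the cost of {\it reading} it.
Amplitude amplification finds such points in superposition with $O(\kappa/\sqrt d)$ queries, and reading one takes $d+1$ queries.
These costs add.
We show that $\Ot(\kappa/\epsilon)$ such samples determine all the coefficients.

In addition, we prove matching lower bounds in all four regimes.
They show that (\ref{eq:known}) is optimal for $\kappa\le d$ and that our method is optimal for $\kappa\ge d$.
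When $\kappa\le d^{3/2}$, we obtain the tight bound $\widetilde\Theta(\min\{Nd,\Phi\})$ for every $N$ above a constant multiple of $d$.
This covers the mid-sized problems that motivated Ref.~\cite{Kaneko}.

Sec.~\ref{sec:prelim} fixes the notation and the problem.
Sec.~\ref{sec:method} presents the algorithm.
Sec.~\ref{sec:lower} proves the lower bounds and discusses related works, and Sec.~\ref{sec:summary} concludes.
The lemmas are proved in the Appendix.

\section{\label{sec:prelim}Preliminary}

\subsection{Notations and Definitions}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_\infty$ for the max norm of a vector.
$A\preceq B$ means that $B-A$ is positive-semidefinite.
The all-ones vector is $\one$.
The condition number $\kappa(A)$ is the ratio of the largest singular value of $A$ to the smallest.
A {\it power of two} may have a negative exponent.
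For a power of two $m\ge1$, $H_m$ is the Sylvester--Hadamard matrix.
Its entries are $\pm1$, its first row is $\one^T$, and $H_m^TH_m=mI$.
The notation $\Ot$ hides factors polylogarithmic in $d$, $\kappa$ and $1/\epsilon$, but none in $N$.

A random vector $\xi$ is {\it $\eta$-subgaussian} if $\E e^{u^T\xi}\le e^{\eta^2\|u\|^2/2}$ for all $u$.
For a unit vector $u$, this implies $\E(u^T\xi)^2\le\eta^2$ and
\begin{equation}
\Pr[u^T\xi\ge t]\le e^{-t^2/(2\eta^2)}\quad(t\ge0). \label{eq:tail}
\end{equation}

\subsection{Linear regression}

The data points are $(x_k,y_k)\in\R^d\times\R$ for $k=1,\dots,N$, with $x_k=(x_k^{(1)},\dots,x_k^{(d)})^T$.
The design matrix $X$ has rows $x_k^T$, and $y=(y_1,\dots,y_N)^T$.
Put
\begin{equation}
W=\frac1NX^TX,\quad z=\frac1NX^Ty,\quad a=W^{-1}z.
\end{equation}
The vector $a$ minimizes $\|y-Xa\|$.
For every $a'\in\R^d$,
\begin{equation}
\frac{\|y-Xa'\|^2}{N}=\frac{\|y-Xa\|^2}{N}+(a'-a)^TW(a'-a). \label{eq:pyth}
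\end{equation}
Our task is to output a classical vector $\hat a$ with $\|\hat a-a\|_\infty\le\epsilon$.
Reading all the data solves it exactly with $N(d+1)$ queries.

\section{\label{sec:method}Linear regression by preconditioned amplitude estimation}

\subsection{Quantum subroutines}

We use three known results.
A call to a circuit may also be a call to its inverse or its controlled version.

{\it Amplitude amplification}~\cite{Brassard}.
Suppose that a circuit prepares $\sin\vartheta\ket{\rm good}+\cos\vartheta\ket{\rm bad}$, where a flag distinguishes the two parts.
For odd $L$, $L$ calls prepare $\sin(L\vartheta)\ket{\rm good}+\cos(L\vartheta)\ket{\rm bad}$.

{\it Mean estimation by QAE}~\cite{Montanaro}.
Suppose that measuring the output of a circuit yields a real random variable with variance at most $V^2$.
For $0<\epsilon'\le V/2$ and $0<\gamma\le1/2$, its mean can be estimated within $\epsilon'$, with probability at least $1-\gamma$, by
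\begin{equation}
O\!\left(\frac{V}{\epsilon'}\,{\rm polylog}\Bigl(\frac{V}{\epsilon'}\Bigr)\log\frac1\gamma\right) \label{eq:mean}
\end{equation}
calls.
The number of calls is fixed in advance, so the procedure can be run as a unitary by deferring its measurements.

{\it Pseudoinverse}~\cite[Theorem 41]{GSLW}.
Suppose that $A$ is a block of a unitary and that its nonzero singular values are at least $\Delta$, where $0<\epsilon'\le\Delta\le1/2$.
Then $O(\Delta^{-1}\log(1/\epsilon'))$ calls implement a unitary with a block within $\epsilon'$ of $\Delta A^+/2$ in spectral norm.

\subsection{Assumptions}

We adopt the four assumptions of Ref.~\cite{Kaneko}.

\begin{assumption}\label{ass:oracle}
The data have finite binary expansions and are accessed through the oracles
\begin{align}
P_x&:\ket{i}\ket{k}\ket{b}\mapsto\ket{i}\ket{k}\ket{b\oplus x_k^{(i)}},\\
P_y&:\ket{k}\ket{b}\mapsto\ket{k}\ket{b\oplus y_k}.
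\end{align}
\end{assumption}
\noindent A {\it query} is one use of either oracle, possibly controlled.

\begin{assumption}\label{ass:rank}
$X$ has full column rank, and a number $\kappa\ge\kappa(X)$ is known.
\end{assumption}

\begin{assumption}\label{ass:bound}
All $x_k^{(i)}$ and $y_k$ lie in $[0,1]$.
\end{assumption}

\begin{assumption}\label{ass:scale}
Every diagonal entry of $W$ exceeds a known constant $c\in(0,1)$.
\end{assumption}

Implicit constants may depend on $c$.
The assumptions have the following consequence.

\begin{lemma}\label{lem:scale}
Let $\sigma:=c\sqrt d/\kappa$.
Then $\sigma\le1$, $\sigma^2I\preceq W\preceq dI$ and $a^TWa\le1$.
\end{lemma}

In particular, the assumptions force $\kappa\ge c\sqrt d$.
Our algorithms use only the conclusions of Lemma~\ref{lem:scale} and the bounds $|x_k^{(i)}|,|y_k|\le1$.
They therefore also apply to signed data with $W\succeq\sigma^2I$, if $\kappa$ is read as $\sqrt d/\sigma$.

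\subsection{\label{sec:details}Details of our method}

The method refines an approximate solution by adding estimated corrections.
An error made in one round is multiplied by a dense matrix in later rounds, which can increase its max norm by a factor of $\sqrt d$.
To avoid this loss, we use an estimator whose error is small in every fixed direction.

\begin{lemma}\label{lem:read}
Let $\mu\in\R^n$ and $\Sigma\succeq0$, with $\Tr\Sigma\le\Lambda^2$ for a known $\Lambda$.
Suppose that a circuit, controlled by a register holding any $v\in\R^n$, yields a random variable $Y_v$ with
\begin{equation}
\E Y_v=v^T\mu,\qquad \E Y_v^2\le v^T\Sigma v.
\end{equation}
Let $0<\eta\le\Lambda$ and $0<\delta\le1/2$.
Then
\begin{equation}
O\!\left(\frac{\Lambda}{\eta\delta^2}\,{\rm polylog}\frac{\Lambda}{\eta\delta}\right)
\end{equation}
calls produce a random vector whose law is within total variation distance $4\delta$ of that of $\mu+\xi$.
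Here $\xi$ is $\eta$-subgaussian, and its law depends only on $n,\Lambda,\eta$ and $\delta$.
\end{lemma}

Next, we sample data points according to their influence.
For a positive-definite matrix $G$, define
\begin{equation}
q_k:=d+x_k^TG^{-1}x_k. \label{eq:q}
\end{equation}
When $G$ approximates $W$, the second term approximates $N$ times the leverage score of the $k$-th point.

\begin{lemma}\label{lem:sample}
Given a classical matrix $G\succeq W/2$, there is a unitary that makes $O(1/\sigma)$ queries and has the following property.
Measuring its output yields each index $k$ with probability $\omega q_k/(Nd)$, and a failure flag otherwise.
The number $\omega\in[1/90,1/4]$ may be unknown, but it depends only on $G$, $X$ and $\sigma$.
\end{lemma}

The cost in Lemma~\ref{lem:sample} has no factor $d$, because the search for $k$ never reads a whole row.
The same sampler also constructs a suitable $G$.

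\begin{lemma}\label{lem:precond}
With $\Ot(d(d+1/\sigma))$ queries, we can output a classical matrix $G$ that satisfies $W/2\preceq G\preceq4W$ with probability at least $0.999$.
\end{lemma}

We now state the upper bound and describe the algorithm in its proof.

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{ass:oracle} to \ref{ass:scale} hold, and let $0<\epsilon\le1$.
There is a quantum algorithm that makes $\Ot(\Phi)$ queries, with $\Phi$ as in (\ref{eq:Phi}), and outputs $\hat a$ such that $\|\hat a-a\|_\infty\le\epsilon$ with probability at least 99\%.
\end{theorem}

\begin{proof}
{\it (i) The case $\kappa\ge d$.}
For a sufficiently small absolute constant $c'>0$, set
\begin{gather}
J=\left\lceil360\ln\frac{6}{\sigma\epsilon}\right\rceil,\qquad \delta=\frac1{4000J},\nonumber\\
\eta=c'\min\left\{\frac{\sigma\epsilon}{\sqrt{\ln(2d)}},\frac1{\sqrt{Jd}}\right\}.
\end{gather}
The algorithm is as follows.
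\begin{enumerate}
\item Obtain $G$ by Lemma~\ref{lem:precond}.
Set $T=G^{-1/2}$ and $a_0=0$.
\item For $t=0,\dots,J-1$, consider the following random vector $Z$.
Run the sampler of Lemma~\ref{lem:sample}.
If it fails, let $Z=0$.
If it returns $k$, read $(x_k,y_k)$ and let
\begin{equation}
Z=\frac{d}{q_k}\,(y_k-x_k^Ta_t)\,Tx_k.
\end{equation}
Apply Lemma~\ref{lem:read} with $Y_v=v^TZ$ and $\Lambda=\sqrt{5d}$ to obtain an estimate $\hat\mu_t$ of $\E Z$.
Set $a_{t+1}=a_t+T\hat\mu_t$.
\item Output $a_J$.
\end{enumerate}

Assume that step 1 succeeds.
Define $B=TWT$, $R=I-\omega B$ and $e_t=T^{-1}(a_t-a)$.
Since $I/4\preceq B\preceq2I$, Lemmas \ref{lem:scale} and \ref{lem:sample} give
\begin{equation}
\|R\|\le1-\frac1{360},\quad \|T\|^2\le\frac2{\sigma^2},\quad \|e_0\|^2=a^TGa\le4. \label{eq:norms}
\end{equation}
The weight $d/q_k$ cancels the sampling bias, so
\begin{equation}
\E Z=\omega T(z-Wa_t)=-\omega Be_t.
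\end{equation}
Moreover, $\|Tx_k\|^2\le q_k$ and (\ref{eq:pyth}) imply
\begin{align}
\E\|Z\|^2&=\frac{\omega d}{N}\sum_k\frac{\|Tx_k\|^2}{q_k}(y_k-x_k^Ta_t)^2\nonumber\\
&\le\frac d4\left(1+2\|e_t\|^2\right).
\end{align}
Hence Lemma~\ref{lem:read} applies, with $\Sigma=\E ZZ^T$, whenever $\|e_t\|\le3$.

Consider the ideal process in which $\hat\mu_t=\E Z+\xi_t$ exactly, with independent copies $\xi_t$ of the noise in Lemma~\ref{lem:read}.
It obeys
\begin{equation}
e_{t+1}=Re_t+\xi_t. \label{eq:rec}
\end{equation}
We have $\E\|\xi_t\|^2\le d\eta^2$.
By Markov's inequality, all $J$ vectors $\xi_t$ have norm at most $1/360$ with probability at least $0.999$.
In that event, (\ref{eq:norms}) and (\ref{eq:rec}) give $\|e_t\|\le3$ for all $t$.
We couple the actual and ideal processes round by round.
If they have agreed so far and $\|e_t\|\le3$, they differ in the next round with probability at most $4\delta$.
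They therefore agree to the end with probability at least $0.999-4\delta J=0.998$.

In the ideal process,
\begin{equation}
a_J-a=TR^Je_0+\sum_{t=0}^{J-1}TR^{J-1-t}\xi_t. \label{eq:final}
\end{equation}
The first term has norm at most $2\sqrt2\,\sigma^{-1}e^{-J/360}\le\epsilon/2$.
The matrices in the sum do not depend on the $\xi_t$.
The sum is thus $\eta'$-subgaussian, where
\begin{equation}
\eta'^2=\eta^2\|T\|^2\sum_{j\ge0}\|R\|^{2j}\le720\,\eta^2/\sigma^2.
\end{equation}
By (\ref{eq:tail}) and a union bound, its max norm is at most $\epsilon/2$ with probability at least $0.999$.
The total failure probability, including step 1, is at most $0.004$.

One preparation of $Z$ costs $O(d+1/\sigma)$ queries, and $J$ and $1/\delta$ are logarithmic.
Including step 1, the number of queries is
\begin{equation}
\Ot\!\left(\Bigl(\frac{\sqrt d}{\sigma\epsilon}+d\Bigr)\Bigl(d+\frac1\sigma\Bigr)\right)
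=\Ot\!\left(\frac\kappa\epsilon\Bigl(d+\frac{\kappa}{\sqrt d}\Bigr)\right).
\end{equation}
This is $\Ot(\Phi)$, since $\kappa\ge d$ and $\epsilon\le1$.

{\it (ii) The case $\kappa<d$.}
Here it suffices to derive (\ref{eq:known}), which is a combination of Refs.~\cite{GSLW,Tomography}.
Starting from $\ket{i}$, create a uniform superposition over $k$.
With two queries, rotate a qubit so that its $\ket0$ amplitude is $x_k^{(i)}$.
Then apply the inverse of the uniform state preparation to the register of $i$.
This unitary has $X/\sqrt{Nd}$ as a block.
Similarly, two queries prepare a state with flagged part $y/\sqrt N$.

Apply the pseudoinverse with $\Delta=\sigma/(2\sqrt d)$.
We obtain a unitary $U$, making $\Ot(\kappa)$ queries, whose amplitudes $\alpha_i=\bra{0,i}U\ket0$ satisfy $\|\alpha-\sigma a/4\|\le\sigma\epsilon/16$.
It is enough to estimate ${\rm Re}\,\alpha$ within $\eta_0=\sigma\epsilon/8$ in the max norm and multiply by $4/\sigma$.

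If $d\le\eta_0^{-2}$, let $S=\{1,\dots,d\}$.
Otherwise, measure $O(\eta_0^{-2}\log d)$ copies of $U\ket0$, and let $S$ consist of the indices $i$ for which $(0,i)$ is observed.
With probability at least $0.999$, $S$ contains every $i$ with $|\alpha_i|\ge\eta_0$.
We output zero outside $S$.

For $v\in\R^S$, a Hadamard test between $U\ket0$ and the state with amplitudes $v/\|v\|$ gives a variable $Y_v=\pm\|v\|$ with mean $\sum_{i\in S}v_i\,{\rm Re}\,\alpha_i$.
Use Lemma~\ref{lem:read} with $\Sigma=I$, $\Lambda=\sqrt{|S|}$, $\delta=10^{-3}$ and $\eta=c'\eta_0/\sqrt{\ln(2d)}$.
The whole procedure succeeds with probability at least 99\% and calls $U$ a total of $\Ot(\min\{\sqrt d/\eta_0,\eta_0^{-2}\})$ times.
This proves (\ref{eq:known}), which is $\Ot(\Phi_1)$ for $\kappa<d$.
\end{proof}

\subsection{Time complexity}

The operations between queries are also efficient.
The most expensive ones apply a known $d\times d$ contraction to a register or multiply a row by $T$.
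Each takes $O(d^2)$ gates or arithmetic operations.
Registers indexing the data have $O(\log N)$ qubits, and the states used in Lemma~\ref{lem:read} need polylogarithmically many gates per coordinate.
The gate count is thus at most $\Ot(d^2\Phi)$, times a polynomial in $\log N$ and the word length.
The classical matrix computations in case (i) take $\Ot(d^3)$ operations.

As in Ref.~\cite{Kaneko}, the cost of implementing the oracles must be added.
Our optimality claim and our improvement over (\ref{eq:known}) concern queries, which dominate when data values are expensive to generate.
We do not claim that the gate count is optimal.

\section{\label{sec:lower}Optimality of the query complexity}

\subsection{Linear regression as recovery of hidden bits}

We will encode many hard bits in a data set, in such a way that accurate coefficients reveal most of them.
The next lemma is a direct-sum form of the adversary method~\cite{Ambainis}.

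\begin{lemma}\label{lem:adv}
Let $\mathcal U_0$ and $\mathcal U_1$ be disjoint sets of binary strings of the same length.
Suppose that, for $f=0,1$, every string in $\mathcal U_f$ is at Hamming distance one from exactly $D_f\ge1$ strings in $\mathcal U_{1-f}$.
Choose independent fair bits $f_1,\dots,f_K$, and independently choose the $j$-th block of the input uniformly from $\mathcal U_{f_j}$.
A quantum algorithm that guesses $f_1,\dots,f_K$ with an expected fraction of errors at most $2/5$ makes at least $K\sqrt{D_0D_1}/200$ queries to the input.
\end{lemma}

It is convenient to allow negative data.
A {\it signed instance} consists of $\Xi\in[-1,1]^{N_0\times d_0}$ and $\upsilon\in[-1,1]^{N_0}$, and we write $\tilde a$ for its least squares solution.

\begin{lemma}\label{lem:embed}
There is a constant $C_0$, depending only on $c$, with the following property.
Let $d\ge2d_0$ and $N\ge6\max\{N_0,2d\}$.
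A signed instance can be mapped to an $N\times d$ data set satisfying Assumptions \ref{ass:bound} and \ref{ass:scale}, each of whose entries depends on at most one entry of $(\Xi,\upsilon)$.
If $\Xi^T\Xi/N_0\succeq s_0^2I$ with $0<s_0\le1$, then $\kappa(X)\le C_0\sqrt d/s_0$ and $\tilde a_i=a_i-a_{d_0+i}$ for $i=1,\dots,d_0$.
\end{lemma}

We now construct the family responsible for $\Phi_1$.
The residual of each data point will depend on the sum of its entries, and determining that sum is a hard counting problem.

Let $m\ge4$ be a power of four and $s\le1/2$ a power of two.
Put
\begin{equation}
\theta_0=\frac1{s\sqrt m},\qquad \lambda_0=2^{-7}.
\end{equation}
Let $K,r,g\ge1$ and $\lambda>0$ be powers of two such that
\begin{equation}
K\le m,\quad g\le \frac m2,\quad \lambda\le\lambda_0,\quad \gamma:=\lambda g\theta_0\le\lambda_0. \label{eq:constraints}
\end{equation}
Write $\ell=m/g$ and $n=mr$.

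The hidden input has $K$ blocks.
Block $j$ consists of $r$ strings in $\{\pm1\}^\ell$, each with sum $0$ or $2$.
Exactly $\lfloor r/2\rfloor+f_j$ of them have sum $2$.
The degrees in Lemma~\ref{lem:adv} are
\begin{equation}
D_0=\left\lceil\frac r2\right\rceil\frac\ell2,\qquad D_1=\left(\left\lfloor\frac r2\right\rfloor+1\right)\left(\frac\ell2+1\right),
\end{equation}
and both are at least $r\ell/4$.
Recovering most of the $f_j$ therefore takes
\begin{equation}
\Omega(Krm/g) \label{eq:hard}
\end{equation}
queries.

From each of the $Kr$ strings, form $m/K$ vectors in $\{\pm1\}^m$.
Each vector is a concatenation of $g$ uniformly random rearrangements of the string.
All rearrangements are independent and are chosen by the reduction.
Call the resulting vectors $u_1,\dots,u_n$, and let $j(l)$ be the block from which $u_l$ comes.
Set
\begin{equation}
\tilde u_l=u_l-\frac{2\lfloor r/2\rfloor}{r\ell}\,\one.
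\end{equation}

The signed instance has $d_0=m+K$ columns and $N_0=3n$ rows.
We write a row as (first $m$ entries, last $K$ entries; objective variable).
The rows are the following.
\begin{itemize}
\item $r$ copies of $(h,0;0)$ for each row $h\ne\one^T$ of $H_m$, and $r$ zero rows.
\item $n$ copies of $(s\one^T/\sqrt m,0;1)$.
\item $(\lambda\tilde u_l^T,-sh_{j(l)};0)$ for $l=1,\dots,n$, where $h_j$ is the $j$-th row of $H_K$.
\end{itemize}
Write the solution as $\tilde a=(b,p)$, with $b\in\R^m$ and $p\in\R^K$.
The first two groups keep $b$ close to $\theta_0\one$.
The third group then forces $p$ to record the sums of the hidden strings.

\begin{lemma}\label{lem:family}
Fix any hidden input.
With probability at least $0.99$ over the rearrangements, $\Xi^T\Xi/N_0\succeq(s/4)^2I$ and
\begin{equation}
\|sH_Kp-\Gamma f\|\le\frac{\gamma\sqrt K}{32r}
\end{equation}
for some number $\Gamma\ge3\gamma/(2r)$, where $f=(f_1,\dots,f_K)^T$.
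\end{lemma}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
There are constants $C,\epsilon_0>0$, depending only on $c$, such that the following holds for $d\ge16$, $\kappa\ge C\sqrt d$ and $0<\epsilon\le\epsilon_0$.
Suppose that a quantum algorithm outputs $\hat a$ with $\|\hat a-a\|_\infty\le\epsilon$, with probability at least $2/3$, for every $N\times d$ data set satisfying Assumptions \ref{ass:oracle} to \ref{ass:scale}.
\begin{enumerate}
\item[(a)] If $N\ge Cd$, it makes $\Omega(\min\{Nd,\Phi_1\})$ queries.
\item[(b)] If $\kappa\ge d$ and $N\ge C\kappa^3/(d\epsilon)$, it makes $\Omega(\Phi_2)$ queries.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\epsilon_0\le2^{-11}$ to be a power of two.
By rounding up, we may assume that $\epsilon$ is also a power of two.
Let $m$ be the largest power of four not exceeding $d/4$.
Let $s$ be the smallest power of two that is at least $4C_0\sqrt d/\kappa$.
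For large enough $C$, we have $s\le1/2$, and
\begin{equation}
m=\Theta(d),\quad s=\Theta(\sqrt d/\kappa),\quad \theta_0=\Theta(\kappa/d).
\end{equation}
Lemma~\ref{lem:embed} turns a signed instance with $s_0\ge s/4$ into an admissible data set.
The algorithm then yields $\tilde a$ within $2\epsilon$ in the max norm.
In both families used below, every entry is dyadic and depends on at most one hidden bit.
One data query can therefore be simulated by two queries to the hidden input.

{\it (a)} Use the family of Lemma~\ref{lem:family}, and suppose that
\begin{equation}
16s\epsilon r\sqrt K\le\gamma,\qquad 18mr\le N. \label{eq:decode}
\end{equation}
The second condition allows us to apply Lemma~\ref{lem:embed}.
If $\|\hat p-p\|_\infty\le2\epsilon$, then $\|sH_K(\hat p-p)\|\le2sK\epsilon$.
In the event of Lemma~\ref{lem:family}, it follows that
\begin{equation}
\|sH_K\hat p-\Gamma f\|\le\frac{5\gamma\sqrt K}{32r}.
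\end{equation}
Guess $f_j=1$ exactly when $(sH_K\hat p)_j>3\gamma/(4r)$.
Each wrong guess requires an error of at least $3\gamma/(4r)$ in that coordinate.
The fraction of wrong guesses is thus at most $(5/24)^2<1/20$.
Including both failure events, the expected fraction is below $1/3+1/100+1/20<2/5$.
Hence (\ref{eq:hard}) is a lower bound for the regression algorithm.

It remains to choose the parameters.
Let $\rho=\lambda_0\theta_0^2/(16\epsilon)$, and let $r_*$ be the largest power of two not exceeding $N/(18m)$.
The first condition in (\ref{eq:decode}) reads
\begin{equation}
r\sqrt{K/m}\le(\lambda/\lambda_0)\,g\rho.
\end{equation}
There are four cases.
\begin{itemize}
\item If $\theta_0\ge1$, take $\lambda=\lambda_0/\theta_0$, $g=1$, $K=m$ and $r=\min\{r_*,\rho/\theta_0\}$.
Here $\rho/\theta_0\ge1$ because $\epsilon\le2^{-11}$.
Then (\ref{eq:hard}) is $\Omega(\min\{Nd,d\kappa/\epsilon\})$.
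\item If $\theta_0<1\le\rho$, take $\lambda=\lambda_0$, $g=1$, $K=m$ and $r=\min\{r_*,\rho\}$.
This gives $\Omega(\min\{Nd,\kappa^2/\epsilon\})$.
\item If $\theta_0\le\rho<1$, take $\lambda=\lambda_0$, $g=1/\rho$, $K=m$ and $r=1$.
This gives $\Omega(m^2\rho)=\Omega(\kappa^2/\epsilon)$.
\item If $\rho<\theta_0<1$, take $\lambda=\lambda_0$, $g=1/\theta_0$, $K=m\rho^2/\theta_0^2$ and $r=1$.
Here $K=(\lambda_0/(16s\epsilon))^2\ge1$.
This gives $\Omega(m^2\rho^2/\theta_0)=\Omega(\kappa^3/(d\epsilon^2))$.
\end{itemize}
In the last two cases, $g\le1/\theta_0\le\sqrt m\le m/2$.
Thus (\ref{eq:constraints}) and (\ref{eq:decode}) hold in every case, and each bound is $\Omega(\min\{Nd,\Phi_1\})$.

{\it (b)} Here the hardness comes from rare, influential data points.
Let $r=\theta_0/(128\epsilon)$ and $L=r/s^2$.
Since $\kappa\ge d$, we have $r\ge1$ for sufficiently small $\epsilon_0$.
The hidden input consists of $m$ strings $t_j\in\{0,1\}^L$ of Hamming weight $r+f_j$.
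The degrees are $D_0=L-r\ge L/2$ and $D_1=r+1$.
By Lemma~\ref{lem:adv}, recovering most of the $f_j$ takes
\begin{equation}
\Omega(m\sqrt{rL})=\Omega(mr/s)=\Omega(\Phi_2)
\end{equation}
queries.

For each row $h_j$ of $H_m$ and each $l=1,\dots,L$, include the two data points $(t_{jl}h_j;0)$ and $(sh_j;1)$.
This signed instance has $d_0=m$ and $N_0=2mL=\Theta(\kappa^3/(d\epsilon))$.
It satisfies $\Xi^T\Xi/N_0\succeq s^2I$, so Lemma~\ref{lem:embed} applies.
In terms of $\phi=H_m\tilde a$, the sum of squared residuals is
\begin{equation}
L\sum_{j=1}^m\left[(s\phi_j-1)^2+s^2\Bigl(1+\frac{f_j}r\Bigr)\phi_j^2\right].
\end{equation}
The minimizer is $\phi_j=1/[s(2+f_j/r)]$, whose two possible values differ by at least $1/(6sr)$.
The algorithm determines $\phi$ within $2m\epsilon$ in the Euclidean norm.
Rounding each coordinate to the nearer value misidentifies a fraction of at most $(24sr\sqrt m\,\epsilon)^2=(3/16)^2<1/20$ of the bits.
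Lemma~\ref{lem:adv} therefore applies.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:lower}, $\Phi_2\le\Phi_1$ whenever $\kappa\le d^{3/2}$.
Combining the two theorems with the option of reading all the data, we conclude that the query complexity is
\begin{equation}
\widetilde\Theta(\min\{Nd,\Phi\})
\end{equation}
for all $N\ge Cd$ if $\kappa\le d^{3/2}$.
If $\kappa>d^{3/2}$, the same holds for $Cd\le N\le\kappa/\epsilon$ and for $N\ge C\kappa^3/(d\epsilon)$.
Our bounds do not in general match between these two ranges.

\subsection{Related previous works}

The closest algorithmic idea is due to Apers and Gribling~\cite{Apers}, who precondition multivariate mean estimation with a spectral approximation.
They sample rows uniformly for the mean estimation, and their query bounds grow as $\sqrt N$.
So do those of the regression algorithms in Refs.~\cite{Song,LiuJi}, which guarantee a relative error in the loss.
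Quantum leverage score sampling from a block-encoding was studied by Shao~\cite{Shao}.
What we add is the use of an $N$-independent coherent sampler inside the mean estimation, together with an analysis of the iteration in the max norm.

Lemma~\ref{lem:read} is a variant of the estimator of Cornelissen, Hamoudi and Jerbi~\cite{CHJ}, which is based on Jordan's gradient algorithm~\cite{Jordan}.
The random phase that makes its error symmetric is taken from Ref.~\cite{Tomography}.
Lemma~\ref{lem:precond} follows the classical scheme of successively halving a regularizer~\cite{Kapralov}.
Iterating with a randomized preconditioner is also a classical technique~\cite{Rokhlin}.

Among lower bounds, Chen and de Wolf~\cite{Chen} treat norm-constrained regression with an additive error in the loss, where $\kappa$ plays no role.
Our constructions draw on the hardness of counting~\cite{Nayak} and on the Hadamard encodings used in lower bounds for mean estimation~\cite{Apeldoorn,CHJ}.
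The difficulty specific to regression is that the hidden bits perturb the matrix being inverted.
Lemma~\ref{lem:family} controls this effect.

\section{\label{sec:summary}Summary}

We determined, up to logarithmic factors, how the quantum query complexity of linear regression with classical output depends on $d$, $\kappa$ and $\epsilon$.
The answer (\ref{eq:Phi}) replaces the bound (\ref{eq:Kaneko}) under the same assumptions.
For $\kappa\le d$, our lower bound shows that matrix inversion followed by tomography is already optimal.
For $\kappa\ge d$, it is better to sample influential data points coherently and refine the solution with a preconditioner.
The two resulting terms, $d\kappa/\epsilon$ for reading the points and $\kappa^2/(\sqrt d\,\epsilon)$ for finding them, are both necessary.

Two questions remain open.
One is the dependence on $N$ when $\kappa>d^{3/2}$ and $\kappa/\epsilon\ll N\ll\kappa^3/(d\epsilon)$.
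The other is whether the gate count for $\kappa\ge d$ can be brought down to the query count.

\appendix

\section{Proofs of the lemmas}

\subsection{Proof of Lemma \ref{lem:scale}}

\begin{proof}
On $[0,1]$ we have $x\ge x^2$, so every column of $X$ has mean greater than $c$.
By Jensen's inequality,
\begin{equation}
\|W\|\ge\frac{\one^TW\one}{d}=\frac1{Nd}\sum_k(\one^Tx_k)^2\ge c^2d.
\end{equation}
The smallest eigenvalue of $W$ is therefore at least $c^2d/\kappa^2=\sigma^2$.
It is at most any diagonal entry, so $\sigma\le1$.
Also, $\|W\|\le\Tr W\le d$.
Finally, $Xa$ is an orthogonal projection of $y$, so $a^TWa\le\|y\|^2/N\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:read}}

\begin{proof}
Choose an even integer $M\ge\max\{4\Lambda^2/\eta^2,\,2\ln(2n/\delta)\}$.
Prepare $n$ registers, each in the state $\sum_{j=-M/2}^{M/2}\psi_j\ket j$, where
\begin{equation}
\psi_j=\binom{M}{M/2+j}\binom{2M}{M}^{-1/2}.
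\end{equation}
The weights $\psi_j^2$ form a centered hypergeometric distribution with variance at most $M/4$.\footnote{To prepare this state efficiently, restrict $j$ to $O(\sqrt M)$ times a logarithmic factor and use rejection sampling from a uniform superposition. No queries are involved.}
Associate the vector $v=2(j_1,\dots,j_n)^T/\sqrt M$ with the basis state $\ket{j_1,\dots,j_n}$.
Then $\E vv^T\preceq I$, so $v^T\Sigma v\le2\Lambda^2/\delta^2$ except with probability $\delta^2/2$.

Controlled on $v$, run the mean estimation (\ref{eq:mean}) with $V=\sqrt2\Lambda/\delta$, error $\delta\eta$ and failure probability $\delta^2/2$.
Multiply by the phase $e^{i\,({\rm estimate})/\eta}$, and undo the estimation.
This uses the stated number of calls.
The phase differs from $v^T\mu/\eta$ by at most $\delta$, except on a part of squared norm at most $\delta^2$.
The resulting state is therefore within distance $\sqrt{\delta^2+4\delta^2}$ of
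\begin{equation}
\bigotimes_{i=1}^n\sum_j\psi_je^{{\rm i}j\varphi_i}\ket j,\qquad \varphi_i=\frac{2\mu_i}{\eta\sqrt M}, \label{eq:ideal}
\end{equation}
with all ancillas reset.
Since $\mu_i^2\le\Sigma_{ii}\le\Lambda^2$, we have $|\varphi_i|\le1$.

Let $M'>M$ be a power of two.
For each register, independently choose a uniform phase $\chi$.
Measure in the Fourier basis of dimension $M'$, whose vectors have amplitudes proportional to $e^{{\rm i}j\vartheta}$ with $\vartheta\in\chi+2\pi\mathbb Z/M'$.
Record $\vartheta_i\in(-\pi,\pi]$ and output $\eta\sqrt M\vartheta_i/2$.

For the state (\ref{eq:ideal}), $\vartheta_i=\varphi_i+\zeta_i$ modulo $2\pi$.
The $\zeta_i\in(-\pi,\pi]$ are independent, with density
\begin{equation}
\frac1{2\pi}\Bigl|\sum_j\psi_je^{{\rm i}j\zeta}\Bigr|^2=\frac{4^M\cos^{2M}(\zeta/2)}{2\pi\binom{2M}{M}}\le\frac{\sqrt M}{\pi}e^{-M\zeta^2/4}.
\end{equation}
Here we used $\binom{2M}M\ge4^M/(2\sqrt M)$ and $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$.
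This density is even and is at most twice the Gaussian density of variance $2/M$.
Its even moments are thus at most those of a Gaussian of variance $4/M$, which gives $\E e^{t\zeta_i}\le e^{2t^2/M}$.
Hence $\xi=\eta\sqrt M\zeta/2$ is $\eta$-subgaussian.

The output equals $\mu+\xi$ unless some $|\zeta_i|\ge2$.
That event has probability at most $2ne^{-M/2}\le\delta$.
The total variation distance is at most $(\sqrt5+1)\delta\le4\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sample}}

\begin{proof}
Prepare a uniform superposition over $k$ and a fair coin.
On the first side of the coin, raise a success flag with probability $\sigma^2/2$.
On the second side, use two queries to prepare
\begin{equation}
\frac1{\sqrt d}\sum_i\ket i\left(x_k^{(i)}\ket0+\sqrt{1-(x_k^{(i)})^2}\ket1\right).
\end{equation}
The known matrix $\sigma G^{-1/2}/\sqrt2$ is a contraction, because $G\succeq\sigma^2I/2$.
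Apply a unitary dilation of it to the register of $i$, using one more ancilla.
Raise the flag if both ancillas are zero.

The joint probability of the index $k$ and success is
\begin{equation}
\frac1{2N}\left(\frac{\sigma^2}2+\frac{\sigma^2}{2d}x_k^TG^{-1}x_k\right)=\frac{\sigma^2q_k}{4Nd}.
\end{equation}
Since $\Tr(G^{-1}W)\le2d$, the total success probability $\sin^2\vartheta$ is at most $3\sigma^2/4$.
Thus $0<\vartheta\le\pi\sigma/2$.

Let $L$ be the largest odd integer not exceeding $1/\sigma$.
Then $L\ge1/(3\sigma)$ and $L\vartheta\le\pi/2$, so $2L/\pi\le\sin(L\vartheta)/\sin\vartheta\le L$.
Amplitude amplification with $L$ calls gives the stated probabilities, with
\begin{equation}
\omega=\frac{\sigma^2}4\,\frac{\sin^2(L\vartheta)}{\sin^2\vartheta}\in\left[\frac1{9\pi^2},\frac14\right].
\end{equation}
Since $9\pi^2<90$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:precond}}

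\begin{proof}
For $\rho=d,d/2,d/4,\dots$, we maintain
\begin{equation}
\tfrac12(W+\rho I)\preceq G\preceq2(W+\rho I). \label{eq:inv}
\end{equation}
Initially, $G=dI$ satisfies this.
We stop once $\rho\le\sigma^2$, at which point $W/2\preceq G\preceq4W$.

To halve $\rho$, put $W'=W+\rho I/2$, so that $G\preceq4W'$.
Run the sampler of Lemma~\ref{lem:sample} and measure it.
If it returns $k$, read $x_k$ and set
\begin{equation}
\chi=\frac d{q_k},\qquad Y=\chi\left(x_kx_k^T+\frac\rho2I\right).
\end{equation}
If it fails, set both to zero.
Then $\E\chi=\omega$, $0\le\chi\le1$ and $\E Y=\omega W'$.
Moreover,
\begin{equation}
\|W'^{-1/2}YW'^{-1/2}\|\le\frac d{q_k}\left(4x_k^TG^{-1}x_k+1\right)\le4d.
\end{equation}

We use the matrix Chernoff bound~\cite{Tropp} in the following form.
Consider $n$ independent positive-semidefinite $d\times d$ matrices with mean $\omega I$ and norm at most $V$.
Their sum lies between $\frac23n\omega I$ and $\frac43n\omega I$, except with probability $2d\,e^{-n\omega/(27V)}$.
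Apply this to $W'^{-1/2}YW'^{-1/2}$, and apply its scalar case to $\chi$.
With $n=\Ot(d)$ samples, the ratio $G'=\sum Y/\sum\chi$ satisfies $W'/2\preceq G'\preceq2W'$.
This is (\ref{eq:inv}) for $\rho/2$.

There are $O(\log(2d/\sigma^2))$ stages, so $n=\Ot(d)$ also suffices for a total failure probability of $0.001$.
Each sample costs $O(d+1/\sigma)$ queries.
\end{proof}

\subsection{Proof of Lemma \ref{lem:adv}}

\begin{proof}
Purify the algorithm, and let $\psi_t(u)$ be its state after $t$ queries on input $u$.
For each $j$, draw a pair of inputs $(u,u')$ as follows.
Their $j$-th blocks form a uniformly random pair in $\mathcal U_0\times\mathcal U_1$ at distance one.
Their other blocks are equal and have the distribution in the lemma.
By regularity, $u$ and $u'$ have the input distribution conditioned on $f_j=0$ and $f_j=1$, respectively.
Write $\E_j$ for expectation over this pair, and put
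\begin{equation}
S_t=\sum_{j=1}^K\E_j\left|\braket{\psi_t(u)|\psi_t(u')}\right|.
\end{equation}
Clearly $S_0=K$.

Let $\Pi_{jl}$ project onto queries to position $l$ of block $j$, and let $\Pi_j=\sum_l\Pi_{jl}$.
Write $\psi,\psi'$ for the states just before a query.
If $u$ and $u'$ differ at $(j,l)$, the query changes their inner product by at most
\begin{equation}
2\|\Pi_{jl}\psi\|\|\Pi_{jl}\psi'\|\le\frac{D_0\|\Pi_{jl}\psi\|^2+D_1\|\Pi_{jl}\psi'\|^2}{\sqrt{D_0D_1}}.
\end{equation}
Given $u$, the position $l$ is uniform on $D_0$ positions.
Given $u'$, it is uniform on $D_1$ positions.
The expected numerator is therefore at most $2\E\|\Pi_j\psi\|^2$, where $\E$ refers to the unconditioned input distribution.
Summing over $j$ gives $|S_{t+1}-S_t|\le2/\sqrt{D_0D_1}$.

At the end, let $e$ and $e'$ be the probabilities of guessing $f_j$ wrongly on $u$ and $u'$, and let $\bar e=(e+e')/2$.
The final inner product has modulus at most
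\begin{equation}
\sqrt{e(1-e')}+\sqrt{e'(1-e)}\le2\sqrt{\bar e(1-\bar e)}.
\end{equation}
The average of $\bar e$ over $j$ and the pairs is at most $2/5$.
By concavity, the final value of $S_t$ is at most $2\sqrt{0.24}\,K<0.98K$.
The claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:embed}}

\begin{proof}
Fix a power of two $\beta\le1/2$ such that $\alpha:=1-\beta$ satisfies $\alpha^2>c$.
Let $D$ be the power of two with $d\le D<2d$.
Put $R=\lfloor N/(6N_0)\rfloor$ and $R'=\lfloor N/(6D)\rfloor$.
Split the $d$ columns into groups of sizes $d_0$, $d_0$ and $d-2d_0$.

For each row $(\xi;\upsilon_l)$ of the signed instance and each choice of sign, include $R$ copies of both of the points
\begin{gather}
\bigl(\alpha\one^T\pm\beta(\xi,-\xi,0);\ \beta(1\pm\upsilon_l)\bigr),\nonumber\\
\bigl(\alpha\one^T\pm\beta(\xi,\xi,0);\ \beta\bigr).
\end{gather}
For each row $h$ of the matrix formed by the first $d-2d_0$ columns of $H_D$, and each sign, include $R'$ copies of $(\alpha\one^T\pm\beta(0,0,h);\beta)$.
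This uses $4RN_0+2R'D\le N$ rows.
Fill the remaining rows with $(\alpha\one^T;\beta)$.
All entries lie in $[0,1]$.
Every column has mean $\alpha$, so the diagonal entries of $W$ are at least $\alpha^2>c$.

For $v=(v^+,v^-,v^0)$, the cross terms cancel between the two signs, and
\begin{align}
\|Xv-y\|^2={}&N(\alpha\one^Tv-\beta)^2+2\beta^2R'D\|v^0\|^2\nonumber\\
&+2\beta^2R\,\|\Xi(v^++v^-)\|^2\nonumber\\
&+2\beta^2R\,\|\Xi(v^+-v^-)-\upsilon\|^2.
\end{align}
Only the last term involves $v^+-v^-$, so this difference equals $\tilde a$ at the minimum.
Since $RN_0$ and $R'D$ are at least $N/12$, the quadratic part gives $W\succeq(\beta^2s_0^2/6)I$.
Together with $\|W\|\le d$, this proves the lemma with $C_0=\sqrt6/\beta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:family}}

\begin{proof}
Let $2t_l\in\{0,2\}$ be the sum of the string from which $u_l$ is formed.
Define
\begin{equation}
e_l=u_l-\frac{2t_l}\ell\one,\quad \tau_l=t_l-\frac{\lfloor r/2\rfloor}r,\quad \tau'_l=\tau_l-\frac{f_{j(l)}}r.
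\end{equation}
The $e_l$ are independent, have mean zero, and satisfy $e_l\perp\one$ and $\|e_l\|^2\le m$.
The average of $\tau_l$ over block $j$ is $f_j/r$, and $|\tau_l|,|\tau'_l|\le1$.
Let $E$ be the $n\times m$ matrix with rows $e_l^T$.
Let $\bar E$ be the $K\times m$ matrix of its block averages.

First, we show that with probability at least $0.99$,
\begin{equation}
\|E^T\tau'\|^2\le200nm,\qquad \|\bar E\|^2\le200K/r. \label{eq:good}
\end{equation}
We have $\E\|E^T\tau'\|^2\le nm$, so the first bound fails with probability at most $1/200$.

For the second bound, consider one random rearrangement $u\in\{\pm1\}^\ell$ with sum $2t$.
It can be generated by splitting the positions into a uniformly random ordered list of pairs.
If $t=1$, the first pair receives $(1,1)$.
Every other pair receives $\pm(1,-1)$ with an independent fair sign.
Let $v\in\R^\ell$, and let $\bar v$ be its projection orthogonal to $\one$.
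Then $v^T(u-\E u)=\bar v^Tu$.
Given the pairing, the signed pairs contribute at most $e^{\|v\|^2}$ to $\E e^{\bar v^Tu}$.
The contribution of the pair $(1,1)$, if present, has mean zero and modulus at most $\sqrt2\|v\|$.
By Hoeffding's lemma, it adds a factor of at most $e^{\|v\|^2}$.
The $g$ rearrangements in $u_l$ are independent, so $e_l$ is $2$-subgaussian.

Each block has $n/K$ rows.
For unit vectors $v'$ and $v$, the variable $v'^T\bar Ev$ is therefore $2\sqrt{K/n}$-subgaussian.
Take $1/4$-nets of the two unit spheres, of sizes at most $9^K$ and $9^m$.
Then $\|\bar E\|$ is at most twice the maximum of $v'^T\bar Ev$ over the nets~\cite[Sec.~4.4]{Vershynin}.
By (\ref{eq:tail}),
\begin{equation}
\Pr\left[\|\bar E\|^2>200mK/n\right]\le9^{2m}e^{-50m/8}<0.001,
\end{equation}
since $m\ge4$.
As $n=mr$, this proves (\ref{eq:good}), which we assume from now on.

Write $b=\theta\one+b_\perp$ with $b_\perp\perp\one$, and put $\phi=sH_Kp$.
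The sum of squared residuals divided by $n$ is
\begin{align}
\mathcal L={}&\|b_\perp\|^2+(\theta/\theta_0-1)^2\nonumber\\
&+\frac1n\sum_l\left(\lambda e_l^Tb_\perp+2\lambda g\theta\tau_l-\phi_{j(l)}\right)^2. \label{eq:loss}
\end{align}

Next, we bound the smallest eigenvalue.
Let $Q$ be the quadratic part of $\mathcal L$, obtained by deleting the $-1$.
Its first two terms give $s^2\|b\|^2\le Q$, $\|b_\perp\|\le\sqrt Q$ and $|\theta|\le\theta_0\sqrt Q$.
Averaging the last term within blocks gives
\begin{equation}
\|\lambda\bar Eb_\perp+2\lambda g\theta f/r-\phi\|\le\sqrt{KQ}.
\end{equation}
By (\ref{eq:constraints}) and (\ref{eq:good}),
\begin{equation}
s\|p\|=\frac{\|\phi\|}{\sqrt K}\le\left(1+\sqrt{200}\lambda_0+2\lambda_0\right)\sqrt Q\le2\sqrt Q.
\end{equation}
Thus $s^2(\|b\|^2+\|p\|^2)\le5Q$.
Since $N_0=3n$, we obtain $\Xi^T\Xi/N_0\succeq(s^2/15)I\succeq(s/4)^2I$.

Finally, consider the minimizer of (\ref{eq:loss}).
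The choice $b=\theta_0\one$, $p=0$ has $\mathcal L\le4\gamma^2$.
The minimizer therefore satisfies $|\theta/\theta_0-1|\le2\lambda_0<1/4$.
Optimality in $\phi$ gives
\begin{equation}
\phi=\Gamma f+\lambda\bar Eb_\perp,\qquad \Gamma=\frac{2\lambda g\theta}r\ge\frac{3\gamma}{2r}.
\end{equation}
Let $E'$ be $E$ with the block average subtracted from each row.
Since $\tau'$ sums to zero in each block, $E'^T\tau'=E^T\tau'$.
The rows of $E'$ are orthogonal to $\one$, so optimality in $b_\perp$ gives
\begin{equation}
\left(I+\frac{\lambda^2}nE'^TE'\right)b_\perp=-\frac{2\lambda^2g\theta}nE^T\tau'.
\end{equation}
Hence $\|b_\perp\|\le2\lambda^2g\theta\sqrt{200/r}$ by (\ref{eq:good}), and
\begin{equation}
\|\lambda\bar Eb_\perp\|\le\frac{400\lambda^3g\theta\sqrt K}r\le\frac{500\lambda_0^2\gamma\sqrt K}r\le\frac{\gamma\sqrt K}{32r}.
\end{equation}
This completes the proof.
\end{proof}

\end{document}
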